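\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
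\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Projective linear configurations via a single additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran and Giansiracusa presented the iterated blow-up $X$ of $\PP^r$ along $s$ linear subspaces as a GIT quotient of $\A^{r+s+t+1}$ by $\Ga^t\rtimes\Gm^{s+1}$, with $t$ growing linearly in $s$. We prove that one can always take $t=1$, for every configuration and over every field. This is optimal unless $X$ is toric. For $r\ge 3$ the ring of $\Ga$-invariants is the Cox ring of $X$; for $r=2$ it is the Cox ring with roots of the exceptional sections adjoined. The proof builds a toric variety of dimension $r+1$ one divisor at a time, changing its torus at each step by a non-linear change of coordinates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem in context}

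A projective toric variety is a quotient of affine space by a torus, and its divisors can be read off from a single graded polynomial ring \cite{Cox95}. To extend this description beyond the toric case one must enlarge the group. An early instance is hidden in Nagata's answer to Hilbert's fourteenth problem \cite{Nag59}. As Mukai showed \cite{Muk01}, the Cox ring of the blow-up of $\PP^r$ at $s\geq r+1$ general points is the ring of invariants of a representation of $\Ga^{s-r-1}$.

Doran and Giansiracusa generalized this to an iterated blow-up $X$ of $\PP^r$ along arbitrary linear subspaces $L_1,\ldots,L_s$. They proved that
\begin{equation}\label{eq:DG}
X\cong \A^{r+s+t+1}\quotient(\Ga^t\rtimes\Gm^{s+1})
\end{equation}
for some $t\geq 0$, and proposed the least such $t$ as a measure of the distance from $X$ to the toric varieties \cite[Theorem 1.1 and \S1.1]{DG14}. Their general construction gives $t=\sum(\dim L_i+1)-r-1$, which is $s-3$ for points in the plane and $2s-4$ for lines in $\PP^3$. For the configuration defining $\overline{M}_{0,n}$, whose members are spanned by subsets of $r+2$ fixed points, they obtain $t=1$. We know of no earlier bound that is independent of $s$. Our main result is that the value $t=1$ is attained by every configuration.

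Throughout, $k$ is any field, $r\ge2$, and $L_1,\ldots,L_s\subset\PP^r_k$ are distinct non-empty linear subspaces of codimension at least two. As is implicit in \cite{DG14}, an iterated blow-up is understood to have one exceptional divisor for each subspace. All we use is that $X$ is a normal projective variety with a birational morphism to $\PP^r$ whose exceptional prime divisors are $E_1,\ldots,E_s$, where $\ord_{E_i}$ is the multiplicity along $L_i$. For a group $G$ acting on $\A^N$ and a character $\chi$, the GIT quotient $\A^N\quotient_\chi G$ is $\Proj$ of the ring of semi-invariants of weights $n\chi$, $n\ge0$.

\begin{theorem}\label{intro:quotient}
Let $X$ be an iterated blow-up of $\PP^r$ along $s$ linear subspaces. There is an action of a group $G=\Ga\rtimes\Gm^{s+1}$ on $\A^{r+s+2}$, defined over $k$, and a character $\chi$ such that
\[X\cong\A^{r+s+2}\quotient_\chi G.\]
In fact the section ring of every ample divisor on $X$ is the ring of semi-invariants for a suitable $\chi$. A dense open subset of $\A^{r+s+2}$ is a principal $G$-bundle over $\PP^r\setminus\bigcup L_i$.
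\end{theorem}

\begin{corollary}\label{intro:optimal}
The least $t$ for which a presentation \eqref{eq:DG} exists is $0$ if $X$ is toric and $1$ otherwise.
\end{corollary}

For example, a smooth complex cubic surface is a quotient of $\A^{10}$ by $\Ga\rtimes\Gm^7$. The saving in the unipotent group is not paid for elsewhere: the torus has the same rank as in \eqref{eq:DG}, and the affine space loses one dimension for each additive factor removed.

\subsection{A toric model in one more dimension}

The construction in \cite{DG14} lifts the $L_i$ to coordinate subspaces of $\PP^{r+t}$. Blowing these up gives a toric variety that projects linearly to $X$. In that approach $t$ must grow with $s$, since $\PP^{r+t}$ has a limited supply of coordinate subspaces.

We keep the idea of a toric model, but do not ask that the divisors over the $E_i$ be torus invariant. We start from the blow-up of $\A^{r+1}$ at the origin, a line bundle over $\PP^r$, and attach $s$ divisors at infinity, one at a time. Each is invariant at the moment it is attached, so the variety remains toric. Before attaching the next one we change the torus, so that an invariant curve heads towards the next subspace. The new divisor is given by a valuation very close to that curve. Once all $s$ divisors are in place, a sequence of polynomial shears makes the $i$-th one dominate $E_i$.

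The shears are multiplied by invariant functions that are small wherever nothing should move. This is a valuative form of the standard device for proving infinite transitivity of automorphism groups \cite{KZ99,AFKKZ13}. In the plane, the existence of polynomials that are small at several valuations at infinity was studied by Xie \cite{Xie15}. The passage from the toric model to invariant theory follows \cite{Muk01,DG14}.

\subsection{Cox rings and invariant rings}

The Cox ring statement \cite[Theorem 1.2]{DG14} improves as well.

\begin{theorem}\label{intro:Cox}
Let $P$ be the coordinate ring of $\A^{r+s+2}$. The action in Theorem \ref{intro:quotient} can be chosen with the following properties.
\begin{enumerate}
\item If $r\ge3$, then $P^{\Ga}\cong\Cox(X)$ as multigraded rings.
\item If $r=2$, then $P^{\Ga}\cong\Cox(X)[x_1,\ldots,x_s]/(x_i^{m_i}-1_{E_i})_{1\le i\le s}$ for some $m_i\ge1$, where $1_{E_i}$ is the canonical section of $E_i$.
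\end{enumerate}
For $r=2$ there is also an action of $\Ga^2\rtimes\Gm^{s+1}$ on $\A^{s+5}$ whose multigraded ring of $\Ga^2$-invariants is $\Cox(X)$.
\end{theorem}

Thus for $r\geq3$ each of the Nagata--Mukai rings above is the invariant ring of a single $\Ga$ acting on a polynomial ring. When $\Cox(X)$ is not finitely generated, this action cannot be linear, by Weitzenb\"ock's theorem and its recent extension to all characteristics \cite{Bun26}.

We do not know whether the roots in (2) can always be avoided. Two features of the construction in \cite{DG14} are not claimed here: we work over fields and not over more general rings, and we do not assert that the quotient map is a torsor over the generic points of the $E_i$.

\subsection{Organization}
In \S2 we collect some facts about valuations and restate Cox's theorem in that language. The toric model is built in \S3. In \S4 we write down the additive action and deduce the statements above.

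\section{Background}

\subsection{Valuations and shears}

Let $V=k^{r+1}$, let $A=k[w_0,\ldots,w_r]$ be its coordinate ring, and let $K$ be the fraction field of $A$. A \emph{valuation} is a non-trivial valuation $\nu:K^*\to\ZZ$ that is trivial on $k$; we set $\nu(0)=\infty$. We write $\nu_0$ for the multiplicity at the origin and $\mult_i$ for the multiplicity along the subspace $\hat L_i\subset V$ corresponding to $L_i$.

\emph{Coordinates} are elements $\theta_0,\ldots,\theta_r$ generating the field $K$ over $k$. A valuation is \emph{monomial} in these coordinates if its value on each Laurent polynomial in $\theta$ is the least value of a term. It is \emph{monomializable} if it is monomial in some coordinates. Its residue field is then generated by the Laurent monomials of value zero and has transcendence degree $r$. We use the following immediate fact.
\begin{equation}\label{eq:perturb}
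\parbox{0.86\textwidth}{If $\nu$ is monomial in $\theta$, and $\theta'$ are coordinates with $\nu(\theta'_l-\theta_l)>\nu(\theta_l)$ for all $l$, then $\nu$ is monomial in $\theta'$ with the same weights.}
\end{equation}

For a subspace $U\subset V$, let $A^U$ be the subalgebra generated by the linear forms vanishing on $U$. For $0\ne u\in V$ write $A^u=A^{ku}$. Given $f\in A^u$, the \emph{shear} $\sigma_{u,f}$ is the automorphism of $A$ that sends each linear form $\ell$ to $\ell+\ell(u)f$. It is the identity on $A^u$. An automorphism $\psi$ \emph{fixes} $\nu$ if $\nu\circ\psi=\nu$.

\begin{lemma}\label{lem:stable}
Let $\nu$ be monomializable and $0\neq u\in V$. There is $N\geq1$ such that $\sigma_{u,f}$ fixes $\nu$ whenever $\nu(f)\ge N$.
\end{lemma}

\begin{proof}
For $0\ne h\in A$ we have a finite expansion $\sigma_{u,f}(h)=h+\sum_{n\ge1}h_nf^n$, with $h_n\in A$ independent of $f$. So $\nu(\sigma_{u,f}(h)-h)>\nu(h)$ once $\nu(f)$ is large. Apply this to the numerators and denominators of coordinates $\theta$ in which $\nu$ is monomial, and use \eqref{eq:perturb} with $\theta'=\sigma_{u,f}(\theta)$.
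\end{proof}

\subsection{Toric tuples of valuations}

For a factorial ring $B$ with fraction field $K$, let $\cD(B)$ be the set of valuations $\ord_h$ for prime elements $h\in B$. By a \emph{tuple} we mean a sequence $\bnu=(\nu_0,\ldots,\nu_j)$ of distinct valuations outside $\cD(A)$, beginning with $\nu_0$. Put $\cS(\bnu)=\cD(A)\cup\{\nu_0,\ldots,\nu_j\}$ and
\[P(\bnu)=\bigoplus_{n\in\ZZ^{j+1}}P_n\subset A[x_0^{\pm1},\ldots,x_j^{\pm1}],\qquad P_n=\{f\in A:\nu_i(f)\ge n_i\text{ for all }i\}\cdot x^{-n}.\]
One should think of $\cS(\bnu)$ as the set of prime divisors of a variety, and of $P(\bnu)$ as its Cox ring. Call $\bnu$ \emph{toric} if there are coordinates $\theta$ and valuations $\omega_1,\ldots,\omega_N$, monomial in $\theta$, such that
\[\cS(\bnu)=\cD(k[\theta^{\pm1}])\sqcup\{\omega_1,\ldots,\omega_N\}.\]
The $\nu_i$ need not be among the $\omega_l$. If $\bnu$ is toric and $\psi$ is an automorphism of $A$ fixing $\nu_0$, then $\bnu\circ\psi$ is toric, since $\psi$ permutes $\cD(A)$.

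The next lemma is Cox's theorem \cite{Cox95}. We include a proof valid over any field.

\begin{lemma}\label{lem:Cox}
If $\bnu=(\nu_0,\ldots,\nu_j)$ is toric, then $P(\bnu)$ is a polynomial ring in $r+j+2$ homogeneous variables.
\end{lemma}

\begin{proof}
For $f\in K^*$ and $n\in\ZZ^{j+1}$ set
\[\Div(fx^{-n})=\sum_{\nu\in\cS(\bnu)}\nu(f)[\nu]-\sum_i n_i[\nu_i].\]
Since $A$ is factorial with unit group $k^*$, this identifies the group of such elements, modulo $k^*$, with the free abelian group on $\cS(\bnu)$. The non-zero homogeneous elements of $P(\bnu)$ correspond to effective divisors. Choose $\xi_l$ with $\Div\xi_l=[\omega_l]$.

Fix $n$. Since $k[\theta^{\pm1}]$ is factorial, there is $\eta\in K^*x^{-n}$ whose divisor is supported on the $\omega_l$. For $h\in K$, the condition $h\eta\in P_n$ says that $h\in k[\theta^{\pm1}]$ and that each $\omega_l(h)$ satisfies a lower bound. As the $\omega_l$ are monomial, the elements $\theta^\alpha\eta$ that lie in $P_n$ form a basis of it. Each has an effective divisor supported on the $\omega_l$, so is a scalar multiple of a unique monomial in $\xi$. Conversely, a monomial in $\xi$ of degree $n$ is $\eta$ times a unit of $k[\theta^{\pm1}]$. Hence the monomials in $\xi$ form a basis of $P(\bnu)$. Their number of variables $N$ is the transcendence degree $(r+1)+(j+1)$.
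\end{proof}

\section{Main construction}

This section proves the following statement.

\begin{theorem}\label{thm:model}
There are a toric tuple $(\nu_0,\ldots,\nu_s)$ and integers $d_i\geq0$, $m_i\ge1$ such that
\begin{equation}\label{eq:goal}
\nu_i(f)=m_i\mult_i(f)-d_i\deg f\qquad(1\le i\le s)
\end{equation}
for every non-zero homogeneous $f\in A$. If $r\ge3$, one can take all $m_i=1$.
\end{theorem}

Condition \eqref{eq:goal} concerns homogeneous polynomials only. It leaves one direction free, and the construction exploits that direction.

\begin{example}
Let $A=k[a,b,c]$ and $L_1=\{b=c=0\}$. The parabola $(\tau^2,\tau,0)$ heads towards $L_1$ as $\tau\to\infty$. The valuation $\nu$ with weights $(-1,1,1)$ in the coordinates $(b,a-b^2,c)$ lies close to this parabola, and $(\nu_0,\nu)$ is toric. Compose $\nu$ with the shear $c\mapsto c+b^2(a-b^2)$. The result has values $-2,-1,-1$ on $a,b,c$, and the residue of $c/b$ is transcendental. It therefore satisfies \eqref{eq:goal} with $m_1=1$ and $d_1=2$. We must carry out these steps $s$ times without letting them interfere.
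\end{example}

\subsection{Adapted coordinates}\label{sec:adapted}

Fix $0\ne e\in V$. If the point $[e]$ is itself one of the $L_i$, number it $L_1$ and put $j_0=1$ and $\nu_1=\mult_1$. This satisfies \eqref{eq:goal} with $m_1=1$, $d_1=0$. Otherwise put $j_0=0$.

For $i>j_0$, the image of $\hat L_i$ in $V/ke$ is non-zero and proper. So $V$ has a basis
\[p_i,\ q_i,\ e_{i1},\ \ldots,\ e_{i,r-1}\]
that contains a basis of $\hat L_i$, with $p_i\in\hat L_i$, $q_i\notin\hat L_i$ and $e_{i,r-1}=e$. Let $a_i,b_i,c_{i1},\ldots,c_{i,r-1}$ be the dual linear forms. The valuation $\mult_i$ is monomial in them, with weight $0$ on $a_i$, weight $1$ on $b_i$, and weight $0$ or $1$ on each $c_{il}$.

Let $\cE$ be the finite set of all these basis vectors, and let $U_i=\langle e_{i1},\ldots,e_{i,r-2}\rangle$. For $i>j_0$ and $u\in\cE$ we have $\dim(U_i+ku)\le r-1$. We can therefore choose a subalgebra
\[C_{i,u}\subset A^{U_i+ku}\]
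generated by two independent linear forms. Let $\cC$ be the finite set consisting of the $C_{i,u}$ and, when $r\ge3$, the algebras $k[c_{i1},c_{i2}]$.

\subsection{Charts and their axes}\label{sec:charts}

A \emph{chart} for a tuple $\bnu$ is a system of coordinates $(\mu,y)=(\mu,y_1,\ldots,y_r)$ such that
\[\cS(\bnu)=\cD(k[\mu^{\pm1},y])\sqcup\Omega,\]
where $\Omega$ is finite, contains $\nu_0$, and consists of valuations $\omega$ that are monomial in $(\mu,y)$ with $\omega(\mu)>0$. A tuple with a chart is toric.

The initial tuple $(\nu_0,\ldots,\nu_{j_0})$ has a chart. Take linear coordinates such that $\mu,y_2,\ldots,y_r$ vanish at $e$, and let $\Omega=\{\ord_\mu,\nu_0,\ldots,\nu_{j_0}\}$.

Suppose that the local ring $k(\mu)[y]_{(y)}$ is also a local ring of $\Spec A$. Setting $\mu=\tau$ and $y=0$ then defines a homomorphism $\gamma:A\to k(\tau)$ whose image generates the field $k(\tau)$. We call $\gamma$ the \emph{axis} of the chart, and write
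\[\ord_\gamma(f)=-\deg_\tau\gamma(f)\in\ZZ\cup\{\infty\}.\]
A non-zero $g\in A$ is \emph{small} if every member of $\bnu$ is positive on it.

\begin{lemma}\label{lem:axis}
Suppose that $\bnu$ has a chart.
\begin{enumerate}
\item For every $0\ne Z\in A$, some chart for $\bnu$ has an axis $\gamma$ with $\gamma(Z)\ne0$.
\item If $\gamma$ is an axis, $g$ is small and $\gamma(g)\ne0$, then $\ord_\gamma(g)<0$.
\item If $\gamma$ is an axis and $\psi$ is an automorphism of $A$ fixing every member of $\bnu$, then $\gamma\circ\psi$ is the axis of another chart for $\bnu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The varieties $\Spec A[1/Z]$ and $\Spec k[\mu,y]$ have the same function field, so they share an open subset $\{Q\ne0\}$ with $0\ne Q\in k[\mu,y]$. Choose $0\ll N_1\ll\cdots\ll N_r$ so that $Q(\mu,\mu^{N_1},\ldots,\mu^{N_r})\ne0$ and $N_l\,\omega(\mu)>\omega(y_l)$ for all $l$ and all $\omega\in\Omega$. Replace $y_l$ by $y_l-\mu^{N_l}$. The ring $k[\mu^{\pm1},y]$ is unchanged, and the members of $\Omega$ remain monomial by \eqref{eq:perturb}. The new curve $y=0$ meets the shared open subset.

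(2) Every member of $\cS(\bnu)$ is non-negative on $g$, so $g\in k[\mu^{\pm1},y]$. The valuation $\nu_0$ is monomial and is positive on both $g$ and $\mu$. Hence $\gamma(g)\in\tau k[\tau]$.

(3) Composition with $\psi$ preserves $\cS(\bnu)$. So $(\psi^{-1}\mu,\psi^{-1}y)$ is a chart, with $\Omega\circ\psi$ in place of $\Omega$, and its axis is $\gamma\circ\psi$.
\end{proof}

The next lemma attaches a divisor near the end of an axis. The point is that the enlarged tuple again has a chart, so the process can be repeated indefinitely.

\begin{lemma}\label{lem:attach}
Let $(\mu,y)$ be a chart for $\bnu$ with axis $\gamma$. Let $\nu^M$ be the monomial valuation with weights $(-1,M,\ldots,M)$. Then $\nu^M(f)\to\ord_\gamma(f)$ as $M\to\infty$, for each $f\in A$. For all large $M$, we have $\nu^M\le\ord_\gamma$ on all of $A$, and $(\bnu,\nu^M)$ is a tuple with a chart.
\end{lemma}

\begin{proof}
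The limit and the inequality are clear on $k[\mu,y]$. Choose a common denominator $Q\in k[\mu,y]$ of $w_0,\ldots,w_r$ with $Q(\mu,0)\ne0$. For large $M$ we have $\nu^M(Q)=\ord_\gamma(Q)$. Both assertions therefore extend to $k[\mu,y][1/Q]$, which contains $A$.

We have $\nu^M\notin\cS(\bnu)$, since $\nu^M(\mu)<0$. Make the invertible monomial substitution
\[\mu'=\mu^My_1,\qquad y_1'=\mu^{-1},\qquad y_l'=\mu^My_l\quad(2\le l\le r).\]
It preserves the Laurent polynomial ring and the notion of a monomial valuation. In $k[\mu'^{\pm1},y']$, the prime $y_1'$ gives the valuation $\nu^M$, and the prime $y_l'$ gives $\ord_{y_l}$ for $l\ge2$. Hence
\[\cS(\bnu)\cup\{\nu^M\}=\cD(k[\mu'^{\pm1},y'])\sqcup\bigl(\Omega\cup\{\ord_{y_1}\}\bigr).\]
Finally $\ord_{y_1}(\mu')=1$, and for large $M$ we have $\omega(\mu')=M\omega(\mu)+\omega(y_1)>0$ for all $\omega\in\Omega$.
\end{proof}

\subsection{Aiming an axis}

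This is the only part of the construction in which the case $r=2$ differs from the others.

\begin{lemma}\label{lem:aim}
Let $\bnu$ be a tuple of monomializable valuations that has a chart, and suppose that every $C\in\cC$ contains a small element. Let $j_0<i\le s$ and $0\ne Z\in A$. Then some chart for $\bnu$ has an axis $\gamma$ with $\gamma(Z)\ne0$ and
\[\ord_\gamma(a_i)=-d,\qquad \ord_\gamma(b_i)=m-d<\ord_\gamma(c_{il})\quad(1\le l\le r-1)\]
for some integers $d,m\ge1$. If $r\ge3$, one can take $m=1$.
\end{lemma}

\begin{proof}
Drop the index $i$. Choose a small element in each $C\in\cC$ and multiply $Z$ by all of them. Below, $g$ always denotes one of these elements; there is one in $A^u$ for each $u\in\cE$. By Lemma \ref{lem:axis} there is an axis with $\gamma(Z)\ne0$, and every such axis has $\ord_\gamma(g)<0$.

We modify $\gamma$ by shears, using Lemma \ref{lem:axis}(3) and two observations. First, if $g,h\in A^u$, then $\sigma_{u,g^nh}$ fixes every member of $\bnu$ for $n\gg0$, by Lemma \ref{lem:stable}. Second,
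\[\gamma(\sigma_{u,f}Z)=\Phi(\gamma(f)),\qquad\text{where }\Phi(T)=Z(\gamma(w)+Tu)\in k(\tau)[T].\]
Since $\Phi(0)=\gamma(Z)\ne0$, we keep the condition $\gamma(Z)\neq0$ by avoiding finitely many values of $\gamma(f)$.

If $r=2$, apply $\sigma_{q,g^n}$ with $g\in A^q$ and $n\gg0$. This gives $\ord_\gamma(b)<\min(0,\ord_\gamma(c_1))$. A shear of the same kind along $p$ then gives $\ord_\gamma(a)<\ord_\gamma(b)$, and we are done.

Let $r\ge3$. We first arrange that
\begin{equation}\label{eq:birational}
k(\gamma(c_1),\gamma(c_2))=k(\tau).
\end{equation}
Since $k[c_1,c_2]\in\cC$, one of $\gamma(c_1),\gamma(c_2)$ is non-constant. The two cases are treated alike, so suppose it is $\gamma(c_1)$. Then $k(\tau)$ is a simple finite extension of $k(\gamma(c_1))$. Hence there are only finitely many fields $F$ with $k(\gamma(c_1))\subset F\subsetneq k(\tau)$.

Put $u=e_2$, and take $N$ as in Lemma \ref{lem:stable} for all members of $\bnu$ at once. Let
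\[J=\{\gamma(f): f\in A^u,\ \nu(f)\ge N\text{ for all members $\nu$ of }\bnu\}.\]
This is an infinite additive group, closed under multiplication. Any field containing $J$ contains $\gamma(A^u)$, because $\gamma(g^n)$ and $\gamma(g^nh)$ lie in $J$ for $h\in A^u$ and $n\gg0$. To obtain \eqref{eq:birational} by a shear along $u$, it suffices to find $\phi\in J$ such that $\Phi(\phi)\ne0$ and $\gamma(c_2)+\phi$ lies in none of the fields $F$.

Suppose there is no such $\phi$. Then $J$ is covered by finitely many points together with the sets $J\cap(F-\gamma(c_2))$. Each of these sets is empty or a coset of $J\cap F$. If a group is a finite union of cosets of subgroups, one of the subgroups has finite index \cite[Lemma 4.1]{Neu54}. So for some $F$ the coset is non-empty and $J\cap F$ has finite index in $J$. For $\phi\in J$, multiplication by $\phi$ maps the infinite group $J\cap F$ to the finite group $J/(J\cap F)$. Its kernel is non-zero, so $\phi\in F$. Thus $F$ contains $J$, hence $\gamma(A^u)$ and $\gamma(c_2)$, hence $\gamma(A)$. This contradicts $F\ne k(\tau)$, so we may assume \eqref{eq:birational}.

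Now write $\tau=\gamma(h_1)/\gamma(h_2)$ with $h_1,h_2\in k[c_1,c_2]$, and take $g\in k[c_1,c_2]$. Apply the two commuting shears
\[a\mapsto a+g^nh_1,\qquad b\mapsto b+g^nh_2.\]
The new value of $\gamma(Z)$ is a fixed polynomial, with non-zero constant term, evaluated at $\gamma(g)^n$. It is therefore non-zero for $n\gg0$. The $\gamma(c_l)$ are unchanged, while the degrees of $\gamma(a)$ and $\gamma(b)$ become $d$ and $d-1$, with $d\to\infty$ as $n\to\infty$.
\end{proof}

\subsection{One valuation for each subspace}

We now attach the valuations $\nu_i$. They will later be moved by shears along $U_i$, so we need a lower bound that survives such moves. If $i>j_0$ and $\nu_i(a_i)=-d_i$, define a valuation $\tilde\nu_i$ by
\[\tilde\nu_i\Bigl(\sum_\alpha h_\alpha\,c_{i1}^{\alpha_1}\cdots c_{i,r-2}^{\alpha_{r-2}}\Bigr)=\min_\alpha\bigl(\nu_i(h_\alpha)-d_i|\alpha|\bigr),\qquad h_\alpha\in A^{U_i}.\]
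This is a Gauss extension of the restriction of $\nu_i$ to $A^{U_i}$. It has the following property.
\begin{equation}\label{eq:lower}
\parbox{0.86\textwidth}{If a valuation $\nu$ agrees with $\nu_i$ on $A^{U_i}$ and $\nu(c_{il})\ge-d_i$ for all $l\le r-2$, then $\nu\ge\tilde\nu_i$ on $A$.}
\end{equation}
For $i\le j_0$ put $\tilde\nu_i=\nu_i$.

\begin{proposition}\label{prop:induction}
For each $j_0\le j\le s$ there are a tuple $(\nu_0,\ldots,\nu_j)$ of monomializable valuations, extending the initial one, and homomorphisms $\gamma_i:A\to k(\tau)$ for $j_0<i\le j$, with the following properties.
\begin{enumerate}
\item[(a)] The tuple has a chart, and every $C\in\cC$ contains a small element $g_C$.
\item[(b)] For $j_0<i\le j$, we have $\gamma_i(C)\ne k$ for all $C\in\cC$, and $\nu_i\le\ord_{\gamma_i}$ on $A$. There are $d_i,m_i\ge1$, with $m_i=1$ if $r\ge3$, such that
\[\nu_i(a_i)=-d_i,\qquad\nu_i(b_i)=m_i-d_i<\nu_i(c_{il})\quad(1\le l\le r-1).\]
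\item[(c)] For each $u\in\cE$ there are non-zero $g_u\in A^u$ and $g_{u,i}\in A^u$, $j_0<i\le j$, such that
\[\tilde\nu_n(g_u)>0\ \text{ for all }n,\qquad \tilde\nu_n(g_{u,i})>0\ \text{ for }n\ne i,\qquad\ord_{\gamma_i}(g_{u,i})<0.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=j_0$ we have the chart from \S\ref{sec:charts}. Each $C$ and each $A^u$ contains a non-zero linear form vanishing at $e$, and these forms serve as $g_C$ and $g_u$.

Suppose the statement holds for $j-1$. For $C\in\cC$ and $j_0<i<j$, the image $\gamma_i(C)$ has transcendence degree one. Since $C$ is a polynomial ring in two variables, the kernel of $\gamma_i|_C$ is generated by an irreducible element $h_{C,i}$. Let $Z$ be the product of all the $h_{C,i}$, $g_C$ and $g_u$. Lemma \ref{lem:aim}, applied to the index $j$, gives a chart with an axis $\gamma_j$ and integers $d_j,m_j$.

The $g_C$ are small, and so are the $g_u$, by (b), (c) and \eqref{eq:lower}. By Lemma \ref{lem:axis}(2), $\ord_{\gamma_j}$ is negative on all of them. In particular $\gamma_j(C)\ne k$, so $h_{C,j}$ is defined. For $j_0<i<j$ we have $\gamma_j(h_{C,i})\ne0$. The irreducible elements $h_{C,i}$ and $h_{C,j}$ are therefore not proportional, and so
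\begin{equation}\label{eq:distinct}
\gamma_i(h_{C,j})\ne0.
\end{equation}
Write $h_u$ for $h_{C,j}$ when $C=C_{j,u}$. Thus $h_u\in A^u\cap A^{U_j}$ and $\gamma_j(h_u)=0$. Define
\[g_C'=g_C^N\,h_{C,j},\qquad g_u'=g_u^N\,h_u,\qquad g_{u,i}'=g_{u,i}^N\,h_u\quad(j_0<i<j),\qquad g_{u,j}'=g_u.\]
For large $N$, these satisfy all the inequalities in (a) and (c) that involve $\nu_n$, $\tilde\nu_n$ or $\ord_{\gamma_n}$ with $n<j$. For $\ord_{\gamma_i}(g'_{u,i})<0$ we use \eqref{eq:distinct}. We have also seen that $\ord_{\gamma_j}(g_{u,j}')<0$. Fix such an $N$.

Now take $\nu_j=\nu^M$ from Lemma \ref{lem:attach}. For large $M$ the new tuple has a chart and (b) holds. Since $\gamma_j(g_C')=0$, we also have $\nu_j(g_C')>0$ for large $M$. It remains to bound $\tilde\nu_j$. It is at least $-d_j$ on every linear form, and it agrees with $\nu^M$ on $h_u$. So for $g=g_u$ or $g=g_{u,i}$,
\[\tilde\nu_j(g^Nh_u)\ge-Nd_j\deg g+\nu^M(h_u).\]
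The first term is independent of $M$ and the second tends to infinity. This proves (c).
\end{proof}

\subsection{Thickening the valuations}

The valuation $\nu_i$ now has the values required by \eqref{eq:goal} on $a_i$ and $b_i$, but it is too large on the $c_{il}$. We correct these values one at a time, with the help of the following lemma.

\begin{lemma}\label{lem:thicken}
Let $\nu_0,\ldots,\nu_s$ be monomializable, and fix an index $i$ and $0\ne u\in V$. Suppose there are non-zero $g,g'\in A^u$ with
\[\nu_n(g)>0\ \text{ for all }n,\qquad\nu_n(g')>0\ \text{ for }n\ne i,\qquad\nu_i(g')<0.\]
Let $h,\ell\in A^u$ be non-zero, and let $F\supset k$ be a subfield of the residue field of $\nu_i$ of transcendence degree at most $r-2$. Then there is $f\in hA^u$ such that $\sigma_{u,f}$ fixes $\nu_n$ for all $n\ne i$, $\nu_i(f)=\nu_i(\ell)$, and the residue of $f/\ell$ is transcendental over $F$.
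\end{lemma}

\begin{proof}
The field $K$ has transcendence degree one over the fraction field of $A^u$. So the residue field of $\nu_i$ on the latter has transcendence degree at least $r-1$. Choose non-zero $f_1,f_2\in A^u$ of equal value such that the residue of $f_1/f_2$ is transcendental over $F$.

We may multiply $f_1$ and $f_2$ by a common non-zero element of $A^u$. First multiply by $h$. The monoid $\nu_i(A^u\setminus\{0\})\subset\ZZ$ contains integers of both signs, so it is a group. We can therefore arrange that $\nu_i(f_1)=\nu_i(f_2)=\nu_i(\ell)$. Finally, multiply by a high power of
\[g^{-\nu_i(g')}\,(g')^{\nu_i(g)},\]
which has value zero at $\nu_i$ and positive value at every other $\nu_n$. By Lemma \ref{lem:stable}, both $\sigma_{u,f_1}$ and $\sigma_{u,f_2}$ now fix $\nu_n$ for $n\ne i$. The residues of $f_1/\ell$ and $f_2/\ell$ cannot both be algebraic over $F$, so one of $f_1,f_2$ will do.
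\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Start with the data of Proposition \ref{prop:induction} for $j=s$. We keep $\gamma_i$, $\tilde\nu_i$, $g_u$ and $g_{u,i}$ fixed, and repeatedly compose the whole tuple with a shear that fixes $\nu_0,\ldots,\nu_{j_0}$. The tuple remains toric, and its members remain monomializable. Put $\ell_{il}=a_i$ if $\mult_i(c_{il})=0$ and $\ell_{il}=b_i$ otherwise, and put $\zeta_{il}=c_{il}/\ell_{il}$.

There is one step for each pair $(i,l)$ with $j_0<i\le s$ and $1\le l\le r-1$. We perform the steps in order of increasing $l$. In step $(i,l)$ we apply Lemma \ref{lem:thicken} to the current tuple, with
\[u=e_{il},\qquad g=g_u,\qquad g'=g_{u,i},\qquad\ell=\ell_{il}.\]
We take for $h$ a non-zero element of $A^u\cap\ker\gamma_i$, and for $F$ the field generated over $k$ by the residues of $\zeta_{i1},\ldots,\zeta_{i,l-1}$. We then compose the tuple with $\sigma_{u,f}$.

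This step changes only $\nu_i$, and the shear fixes $a_i$, $b_i$ and $c_{il'}$ for $l'\ne l$. Before the step we still have $\nu_i(c_{il})>\nu_i(b_i)\ge\nu_i(\ell_{il})$. Hence $\sigma_{u,f}(\zeta_{il})=(c_{il}+f)/\ell_{il}$ has value zero and the same residue as $f/\ell_{il}$. By induction on $l$, after the step the elements $\zeta_{i1},\ldots,\zeta_{il}$ have value zero and algebraically independent residues.

We must check that the hypotheses of Lemma \ref{lem:thicken} hold at every step. By Proposition \ref{prop:induction}(c), they hold as long as the current valuations satisfy
\begin{equation}\label{eq:sandwich}
\tilde\nu_i\le\nu_i\le\ord_{\gamma_i}\quad\text{on $A$, for all }i>j_0.
\end{equation}
This is true at the start. Step $(i,l)$ preserves the upper bound, since $\gamma_i(f)=0$ gives $\gamma_i\circ\sigma_{u,f}=\gamma_i$. If $l\le r-2$, then $u\in U_i$. The step then leaves $\nu_i$ unchanged on $A^{U_i}$ and keeps every $\nu_i(c_{il'})\ge-d_i$, so \eqref{eq:lower} gives the lower bound. Thus \eqref{eq:sandwich} holds until the steps with $l=r-1$ begin. All of these last steps use the same direction $u=e$. They do not change the value of any valuation on $A^e$, and so the required inequalities for $g_e$ and the $g_{e,i}$ persist.

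Consider the final tuple, and let $i>j_0$. A non-zero form $f$ of degree $d$ can be written as
\[f=a_i^d\sum_{n\ge0}(b_i/a_i)^n\,f_n(\zeta_{i1},\ldots,\zeta_{i,r-1}),\]
where the $f_n$ are polynomials over $k$. The least $n$ with $f_n\ne0$ is $\mult_i(f)$. Each non-zero $f_n(\zeta_{i1},\ldots,\zeta_{i,r-1})$ has value zero, while $\nu_i(a_i)=-d_i$ and $\nu_i(b_i/a_i)=m_i>0$. This is \eqref{eq:goal}.
\end{proof}

\section{The additive action and the main theorems}

\begin{proof}[Proof of Theorems \ref{intro:quotient} and \ref{intro:Cox}]
Let $P=P(\nu_0,\ldots,\nu_s)$ for the tuple in Theorem \ref{thm:model}. By Lemma \ref{lem:Cox} we have $\Spec P\cong\A^{r+s+2}$, and the grading gives a linear action of $\Gm^{s+1}$. Put $z_l=w_l/x_0$ and $\pi=x_1\cdots x_s\in P$. Inverting $\pi$ removes the conditions imposed by $\nu_1,\ldots,\nu_s$, so
\[P[1/\pi]=k[x_0,z_0,\ldots,z_r][x_1^{\pm1},\ldots,x_s^{\pm1}].\]
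Let $\Ga$ act on this ring by
\[x_0\mapsto x_0+\lambda\pi^N,\qquad z_l\mapsto z_l,\qquad x_i\mapsto x_i\quad(i\ge1).\]
A variable $\xi$ of $P$ is sent to a finite sum $\xi+\sum_{n\ge1}\lambda^n\pi^{Nn}\xi_n$, with $\xi_n\in P[1/\pi]$ independent of $N$. So the action preserves $P$ for large $N$. Since $\pi^N/x_0$ is homogeneous, the torus normalizes this action. We obtain an action of $G=\Ga\rtimes\Gm^{s+1}$, defined over $k$.

On $\{\pi\ne0\}$ the group $\Ga$ acts by translation on the coordinate $x_0/\pi^N$. The common degree of the $z_l$ and the degrees of $x_1,\ldots,x_s$ form a basis of $\ZZ^{s+1}$. Hence $\{\pi\ne0,\ z\ne0\}$ is a principal $G$-bundle over $\PP^r$. Its restriction to $\PP^r\setminus\bigcup L_i$ is the bundle in Theorem \ref{intro:quotient}.

The invariants of the algebraic group $\Ga$ are
\[P^{\Ga}=P\cap k[z_0,\ldots,z_r][x_1^{\pm1},\ldots,x_s^{\pm1}].\]
By \eqref{eq:goal}, their component of degree $n$ is
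\begin{equation}\label{eq:invariants}
P^{\Ga}_n=\{f\in A\text{ homogeneous of degree }n_0:\ m_i\mult_i(f)\ge n_i+d_in_0\text{ for }1\le i\le s\}\cdot x^{-n}.
\end{equation}
The group $\Cl(X)$ is free on the hyperplane class $H$ and the $E_i$. For $D=dH-\sum\alpha_iE_i$, the space $H^0(X,D)$ consists of the forms $f$ of degree $d$ with $\mult_i(f)\ge\alpha_i$ for all $i$. Define an injective homomorphism $\iota:\Cl(X)\to\ZZ^{s+1}$ by
\[\iota(D)=(d,\ m_1\alpha_1-d_1d,\ \ldots,\ m_s\alpha_s-d_sd).\]
Then \eqref{eq:invariants} identifies $P^{\Ga}_{\iota(D)}$ with $H^0(X,D)$, compatibly with multiplication. Taking $D$ ample and $\chi=\iota(D)$ proves Theorem \ref{intro:quotient}.

These identifications embed $\Cox(X)$ in $P^{\Ga}$, and send $1_{E_i}$ to $x_i^{m_i}$. Every $n\in\ZZ^{s+1}$ is uniquely of the form $\iota(D)-(0,\beta_1,\ldots,\beta_s)$ with $0\le\beta_i<m_i$. For such $n$, formula \eqref{eq:invariants} gives
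\[P^{\Ga}_n=x_1^{\beta_1}\cdots x_s^{\beta_s}\,P^{\Ga}_{\iota(D)}.\]
So $P^{\Ga}$ is free over $\Cox(X)$ on these monomials, and
\[P^{\Ga}\cong\Cox(X)[x_1,\ldots,x_s]/(x_i^{m_i}-1_{E_i})_{1\le i\le s}.\]
For $r\ge3$ all $m_i$ equal one. This proves parts (1) and (2) of Theorem \ref{intro:Cox}.

For the last assertion, let $r=2$ and view $\PP^2$ as the plane $w_3=0$ in $\PP^3$. Apply Theorem \ref{thm:model} to the lines joining the points $L_i$ to $(0:0:0:1)$. This gives a polynomial ring $P$ in $s+5$ variables for which \eqref{eq:invariants} holds with all $m_i=1$. For large $N$, the translation $z_3\mapsto z_3+\lambda'\pi^N$ also preserves $P$. It commutes with the first action and is normalized by the torus. The joint invariants are given by \eqref{eq:invariants} with $f$ independent of $w_3$. For such $f$, the multiplicity along the $i$-th line is the multiplicity at the point $L_i$. The ring of joint invariants is therefore $\Cox(X)$.
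\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:optimal}]
Theorem \ref{intro:quotient} gives $t\le1$, and a toric $X$ has a presentation with $t=0$ by Cox's construction \cite{Cox95}. Conversely, suppose that $X=\Proj\bigoplus_{n\ge0}B_{n\chi}$ for an action of $\Gm^{s+1}$, not assumed linear, on a polynomial ring $B$. Then $B_0\subset H^0(X,\mathcal{O}_X)=k$. Since $B$ is a domain whose units are constant, no two non-zero weights of $B$ are opposite. The monoid of weights is finitely generated, so some linear functional is positive on all non-zero weights. Thus $B$ is a positively graded regular algebra, and hence a polynomial ring on eigenvectors of the torus. It follows that $\bigoplus B_{n\chi}$ is a normal semigroup algebra, and $X$ is toric.
\end{proof}

\end{document}
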